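\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{{\mathbf C}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Xb}{\overline{X}_a}
\newcommand{\Yt}{\widetilde{Y}_a}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\newtheorem*{main}{Main Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\title{Varieties of reductions and the squaring map}
\author{Claude}
\date{Autonomous unpublished manuscript}

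\begin{abstract}
We give a short proof of the theorem of Iliev and Manivel on the varieties of
reductions $Y_a$ of the four Severi varieties. The Cayley--Hamilton identity
shows that the projected Severi variety is the scheme on which a traceless
matrix is proportional to the traceless part of its square. The smoothness of
$Y_a$, its Picard group, its index and its linear spaces follow, for all $a$ at
once. The dimension of one flag variety then shows that $Y_a$ is a
scheme-theoretic linear section of a Grassmannian, and a grading shows that it
compactifies an affine space. No classification of orbits is used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminary: diagonalizing a conic}
Represent a smooth plane conic by the identity matrix $I$ of order three.
Writing its equation as a sum of three squares amounts to choosing an orthogonal
frame. A general symmetric matrix $x$ singles out one frame, that of its
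eigenvectors, and the matrices which are diagonal in this frame form the space
$$\langle I,x,x^2\rangle .$$
This space fails to be three-dimensional exactly when $x$ differs by a scalar
from a matrix of rank at most one. Our starting point is that this remains true
for schemes, and over each composition algebra.

\subsection{Reductions over a composition algebra}
Let $\bA$ be the complex composition algebra of dimension $a=1,2,4$ or $8$. Let
$J={\mathcal J}_3(\bA)$ be the Jordan algebra of Hermitian $3\times 3$ matrices
over $\bA$, and $J_0$ the hyperplane of traceless matrices, so that
$\PP J_0=\PP^{3a+1}$. The matrices of rank one form the Severi variety
$X_a\subset\PP J$. We denote by $\Xb\subset\PP J_0$ its projection from $[I]$.

Following \cite{IM}, a \emph{non-singular reduction} is a plane through $[I]$
which meets $X_a$ in exactly three points and is spanned by them. These planes
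project to a family of lines $Y_a^0\subset\Gr(2,J_0)$. The \emph{variety of
reductions} $Y_a$ is the closure of $Y_a^0$, with its reduced structure and its
Pl\"ucker line bundle $\cO(1)$.

\subsection{The result and the plan of the proof}
We reprove the main result of \cite{IM}, in the following form.

\begin{main}[Iliev--Manivel]
Let $a=1,2,4$ or $8$.
\begin{enumerate}
\item $Y_a$ is smooth and irreducible of dimension $3a$. Its universal line is
the blow-up of $\PP J_0$ along $\Xb\simeq X_a$.
\item $Y_a$ is Fano of index $a+1$, and $\Pic Y_a=\ZZ\,\cO(1)$.
\item $Y_a$ is covered by maximal linear spaces $\PP^a$ parametrized by $X_a$.
A point of $Y_a^0$ lies on exactly three of them, and on no other maximal linear
space.
\item $Y_a$ is a scheme-theoretic linear section of $\Gr(2,J_0)$. For $a>1$ its
dimension is larger than the expected one.
\item The complement of a suitable hyperplane section of $Y_a$ is isomorphic to
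$\C^{3a}$. In particular $Y_a$ is rational.
\end{enumerate}
\end{main}

Section 2 contains the algebra. If $q(x)$ is the traceless part of $x^2$, we show
that the equations $x\wedge q(x)=0$ define $\Xb$ as a scheme (Proposition
\ref{key}). In Section 3 we deduce (1), (2) and (3), with no further use of a
group (Theorem \ref{smooth}, Corollary \ref{fano}, Proposition \ref{linear}).
For (4) it is enough to look at a line fixed by a Borel subgroup of $\Aut J$,
where the rank of the equations can be read off the root system (Theorem
\ref{section}). The standard chart of the Grassmannian at this line gives (5)
(Theorem \ref{affine}). We end by recovering, for $a>1$, the four orbits in
$Y_a$ from the four types of binary cubics (Proposition \ref{orbits}).

\smallskip
The proof in \cite{IM} goes in the opposite direction. It begins by classifying
the orbits in the linear section and in $\PP J_0$, using triality formulas and
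the theory of lines on homogeneous spaces. Smoothness is then checked in
coordinates, centralizers are computed orbit by orbit, and the blow-up is
recognized by a theorem of Ein and Shepherd-Barron. None of these steps is
needed here.

The idea of deducing smoothness from the blow-up appears in the appendix of the
paper \cite{MOS} of Mu\~noz, Occhetta and Sol\'a Conde. They use the secant
geometry of $X_a$ to show that one trisecant passes through each point outside
$\Xb$, and a $\PP^a$ of them through each point of $\Xb$. They then obtain a
finite morphism from the universal line to the blow-up. Peskine \cite[\S 3]{Pe}
shows that an irreducible Cohen--Macaulay congruence of order one comes from a
twisted vector field. He also notes that such a field embeds the blow-up of its
zero scheme in the point-line incidence variety. We use this embedding. What we
add is the direct determination of the zero scheme, which makes it unnecessary
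to study the fibres first or to know anything about the singularities of $Y_a$.
The cubics $x\wedge q(x)$ themselves occur in \cite[Proposition 3.19]{IM}, after
the blow-up has been established; see also \cite[Question K]{IM2}.

Le Barbier Gr\"unewald \cite[\S 2]{LB} bounds the tangent space of the linear
section for any symmetric pair, at the subspaces which contain a regular
element. For $a>1$ the Borel-fixed lines contain none, and our second
simplification is the count of Lemma \ref{count}, which deals with these lines.

\smallskip
References to \cite{IM} follow the arXiv version of June 2003. One statement of
that version, on linear spaces which avoid $Y_a^0$, needs a correction for
$a=4,8$; see the remark at the end of \S\ref{sec:section}. We do not discuss the
other topics of \cite{IM}, such as triality varieties, degrees and the Hilbert
scheme of $\PP^2$.

\section{Squares in the Jordan algebras ${\mathcal J}_3(\bA)$}

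\subsection{Classical facts}\label{facts}
We use the following properties of $J$, for which we refer to \cite{Ja,LM,Za}.
The Jordan product is written $xy$.

\smallskip
(a) The algebra $J$ is commutative and power-associative, with unit $I$. The
form $Q(x,y)=\tr(xy)$ is non-degenerate on $J_0$, and $Q(xy,z)=Q(x,yz)$ on $J$.
Every $x\in J_0$ satisfies the Cayley--Hamilton identity
\begin{equation}\label{CH}
x^3=\tfrac12\tr(x^2)\,x+\det(x)\,I .
\end{equation}
Being polynomial, this identity holds in $J_0\otimes R$ for every commutative
$\C$-algebra $R$.

\smallskip
(b) The variety $X_a$ is smooth and irreducible of dimension $2a$, and it is
defined as a scheme by $z^2=\tr(z)z$.

The scheme structure matters here, so we recall why it is reduced. These quadrics
span the same space as the partial derivatives of $\det$, and the group
preserving $\det$ is transitive on $X_a$. It is therefore enough to look at
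$e=\diag(1,0,0)$. There the linearized equation $2ev=v+\tr(v)e$ says that the
lower right $2\times 2$ block of $v$ vanishes, which leaves $2a+1$ parameters.

\smallskip
(c) The automorphisms of $J$ preserve the trace. The identity component $G$ of
$\Aut J$ is the adjoint group of type $A_1,A_2,C_3,F_4$ for $a=1,2,4,8$. The
$G$-module $J_0$ is irreducible, of highest weight
$\lambda=4\om_1,\ \om_1+\om_2,\ \om_2,\ \om_4$ respectively, in Bourbaki's
numbering. For $a=2$ we have $J=M_3(\C)$, the group $G$ acts by conjugation, and
transposition is a further automorphism.

\smallskip
The description of $G$ is not needed before \S\ref{sec:section}.

\subsection{Equations of the projected Severi variety}
For $x\in J_0$ put
$$q(x)=x^2-\tfrac13\tr(x^2)I\in J_0 .$$
Since $I^2\ne\tr(I)I$, the projection from $[I]$ is defined everywhere on $X_a$.

\begin{prop}\label{key}
The projection maps $X_a$ isomorphically onto the subscheme of $\PP J_0$ defined
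by $x\wedge q(x)=0$. Hence this subscheme is $\Xb$, and it is smooth of
codimension $a+1$.
\end{prop}

\begin{proof}
We compare points with values in a commutative $\C$-algebra $R$, over a standard
affine chart of $\PP J_0$. So let $x\in J_0\otimes R$ have one coordinate equal
to $1$. For $z=x+tI$, the equation $z^2=\tr(z)z$ reads
\begin{equation}\label{lift}
x^2=tx+2t^2I .
\end{equation}
It implies $q(x)=tx$, hence $x\wedge q(x)=0$.

Conversely, suppose that $x\wedge q(x)=0$. Then $x^2=tx+bI$ for unique
$t,b\in R$, and $\tr(x^2)=3b$. Multiplying by $x$ gives
$$x^3=(t^2+b)\,x+tb\,I .$$
Comparing the coefficient of $x$ with that in \eqref{CH}, we get
$t^2+b=\frac32b$, that is $b=2t^2$. So \eqref{lift} has exactly one solution
$t$.
\end{proof}

\subsection{Reductions are subalgebras}
We identify a two-dimensional subspace $L\subset J_0$ with the line it defines in
$\PP J_0$.

\begin{lemm}\label{red}
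\begin{enumerate}
\item For general $x\in J_0$, the line $\langle x,q(x)\rangle$ belongs to
$Y_a^0$.
\item Every $L\in Y_a^0$ meets $\Xb$ in exactly three points and satisfies
$q(L)\subset L$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) This is the usual spectral decomposition, as in \cite[Lemma 3.3]{IM}. For
general $x$, the polynomial $T^3-\frac12\tr(x^2)T-\det(x)$ has distinct roots
$r_1,r_2,r_3$. Let $P_i$ be the quadratic polynomial with
$P_i(r_j)=\delta_{ij}$, and let $\e_i=P_i(x)$. By \eqref{CH} we have
$\e_i\e_j=\delta_{ij}\e_i$. Since $\tr(x^k)=\sum r_j^k$ for $k=0,1,2$, we also
have $\tr\e_i=1$. So the $\e_i$ form a basis of $\langle I,x,x^2\rangle$. For
$z=\sum c_i\e_i$, the equations of $X_a$ become $c_1c_2=c_1c_3=c_2c_3=0$. This
plane is thus a non-singular reduction.

(2) The space $\Pi=\C I\oplus L$ is spanned by its three points
$[z_1],[z_2],[z_3]$ of $X_a$. By Proposition \ref{key} they have distinct
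projections, and these are the points of $L\cap\Xb$. In particular $I$ is not in
the span of two of the $z_i$, and we can scale them so that $I=z_1+z_2+z_3$. Then
$\Pi$ contains $z_i^2=\tr(z_i)z_i$, and it contains
$$2z_iz_j=(I-z_k)^2-z_i^2-z_j^2,\qquad \{i,j,k\}=\{1,2,3\}.$$
So $\Pi$ is a subalgebra, and $q(L)\subset L$.
\end{proof}

\section{The geometry of $Y_a$}

\subsection{The universal line is a blow-up}
Let $S$ be the tautological bundle of rank two on $\Gr(2,J_0)$, and let
$\cV=(J_0\otimes\cO)/\cO(-1)$ on $\PP J_0$. The variety of pairs $([x],L)$ with
$x\in L$ is the bundle $\PP(\cV)$ of one-dimensional subspaces of $\cV$. It is
also the $\PP^1$-bundle $p:\PP(S)\to\Gr(2,J_0)$.

Let $\sigma:Z_a\to\PP J_0$ be the blow-up of $\Xb$. It is smooth and irreducible
of dimension $3a+1$. We write $E$ for the exceptional divisor and $H$ for the
pull-back of the hyperplane class.

\begin{theo}\label{smooth}
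There is an isomorphism $Z_a\simeq p^{-1}(Y_a)$ over $\PP J_0$. Consequently
$Y_a$ is smooth and irreducible of dimension $3a$.
\end{theo}

\begin{proof}
The class of $q(x)$ modulo $x$ is a section of $\cV(2)$. By Proposition
\ref{key}, its transpose maps $\cV^*(-2)$ onto the ideal sheaf of $\Xb$. The
induced surjection from the symmetric algebra to the Rees algebra embeds $Z_a$ as
a closed subvariety of $\PP(\cV)$. Outside $\Xb$ this embedding is
$$[x]\longmapsto\big([x],\langle x,q(x)\rangle\big).$$

Let $L\in Y_a^0$. By Lemma \ref{red}(2), we have $L=\langle x,q(x)\rangle$ for
all but three points $[x]$ of $L$. As $Z_a$ is closed, it contains $p^{-1}(L)$.
Thus $p^{-1}(Y_a^0)\subset Z_a$, and this subset is dense by Lemma \ref{red}(1).
Since $p$ is a locally trivial $\PP^1$-bundle, the closure of $p^{-1}(Y_a^0)$ is
$p^{-1}(Y_a)$, and the latter is reduced. Therefore $Z_a=p^{-1}(Y_a)$ as schemes.

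So a $\PP^1$-bundle over $Y_a$ is smooth and irreducible of dimension $3a+1$,
which proves the second assertion.
\end{proof}

\subsection{$Y_a$ is a Fano manifold}
The canonical class is now obtained as in \cite[Corollary 3.17]{IM}.

\begin{coro}\label{fano}
We have $\Pic Y_a=\ZZ\,\cO(1)$ and $K_{Y_a}=\cO(-a-1)$.
\end{coro}

\begin{proof}
The embedding of $Z_a$ is given by the surjection
$\sigma^*\cV^*(-2H)\to\cO(-E)$, that is, by a subbundle
$\cO(E-2H)\subset\sigma^*\cV$. So on $Z_a$ there is an exact sequence
$$0\to\cO(-H)\to p^*S\to\cO(E-2H)\to 0 .$$
It gives $p^*\cO(1)=3H-E$ and $K_{Z_a/Y_a}=H-E$. The two descriptions of $Z_a$
give
$$\ZZ H\oplus p^*\Pic Y_a=\Pic Z_a=\ZZ H\oplus\ZZ(3H-E),$$
so $\cO(1)$ generates $\Pic Y_a$. Finally $K_{Z_a}=-(3a+2)H+aE$, whence
$p^*K_{Y_a}=-(a+1)(3H-E)$.
\end{proof}

\subsection{Linear spaces}
Recall that a linear space of positive dimension in $\Gr(2,J_0)$ consists either
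of lines with a common point (\emph{first kind}), or of all the lines in a plane
(\emph{second kind}).

Let $\Lambda_x$ be the set of lines of $Y_a$ through a point $[x]$. By Theorem
\ref{smooth} it is the fibre $\sigma^{-1}[x]$. For $[x]\notin\Xb$ it is one
point. For $[x]\in\Xb$ it is the projectivized normal space, a $\PP^a$ which by
construction is linearly embedded in $\PP(\cV_{[x]})\subset\Gr(2,J_0)$.

\begin{prop}\label{linear}
The spaces $\Lambda_x\simeq\PP^a$, for $[x]\in\Xb$, are distinct maximal linear
spaces of $Y_a$, and they cover $Y_a$. Any other maximal linear space consists of
the lines in a plane contained in $\Xb$, and there is no such space for
$a\le 2$. Exactly three maximal linear spaces pass through each point of $Y_a^0$.
\end{prop}

\begin{proof}
Since $E=3H-p^*\cO(1)$ has degree three on the fibres of $p$, every line of $Y_a$
meets $\Xb$. So these spaces cover $Y_a$. Any linear space of the first kind in
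$Y_a$ lies in one of them, and in only one, because two distinct lines have at
most one common point.

Suppose that all the lines of some plane belong to $Y_a$. Each point of this
plane is then on infinitely many lines of $Y_a$, so the plane lies in $\Xb$. It
is therefore the projection of a plane of $X_a$. The Veronese surface $X_1$
contains no plane. A plane of $X_2=\PP^2\times\PP^2$ consists of the rank one
matrices with a given image, or with a given kernel, and these do not all
commute. But each line of $Y_2$ consists of commuting matrices, being a limit of
lines $\langle x,q(x)\rangle$. So spaces of the second kind can occur only for
$a\ge 4$, and then they are too small to contain a $\PP^a$.

This proves the first two assertions. The last one follows, since a line of
$Y_a^0$ meets $\Xb$ in exactly three points.
\end{proof}

\noindent\emph{Remark.} Let $x=\diag(1,1,-2)$, and let $y$ vary among the
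non-zero traceless matrices supported in the upper left $2\times 2$ block. The
lines $\langle x,y\rangle$ form a $\PP^a$. They are stable under $q$ and in
general not contained in $\Xb$, so this $\PP^a$ is $\Lambda_x$. Its tangent space
at the line of diagonal matrices is the copy of $\bA$ given by the off-diagonal
entry of $y$. The three $\PP^a$'s through this line thus correspond to the three
off-diagonal entries of $J$, which is the link with triality found in \cite{IM}.

\subsection{$Y_a$ is cut out by linear forms}\label{sec:section}
The Lie algebra $\fg$ of $G$ acts faithfully on $J_0$ by $Q$-skew derivations.
Each $u\in\fg$ thus defines a linear form $x\wedge y\mapsto Q(ux,y)$ on
$\wedge^2J_0$. As in \cite{IM}, let $U_a$ be the common kernel of these forms. We
consider the scheme
$$\Yt=\Gr(2,J_0)\cap\PP U_a .$$
Differentiating the $G$-invariant function $\tr(x^3)$ gives $Q(ux,q(x))=0$ for
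all $u\in\fg$. Hence $Y_a\subset\Yt$.

The next lemma is the usual formula for the rank of a moment map.

\begin{lemm}\label{tangent}
Let $L\in\Yt$ have basis $(x,y)\in J_0\oplus J_0$. Then
$$\dim T_L\Yt=6a-\dim G\cdot(x,y).$$
\end{lemm}

\begin{proof}
The tangent space to the Grassmannian consists of the pairs
$(\dot x,\dot y)\in(J_0/L)^2$, and has dimension $6a$. The differential of the
equation attached to $u$ is $Q(ux,\dot y)-Q(uy,\dot x)$. It is zero if and only
if $ux=uy=0$. So these differentials span a space of dimension
$\dim\fg\cdot(x,y)$.
\end{proof}

Fix a maximal torus and a Borel subgroup $B\subset G$ containing it. For a simple
root $\alpha$, let $e_\alpha,f_\alpha$ be root vectors of weights $\pm\alpha$.

\begin{lemm}\label{count}
There is exactly one $B$-stable line $L$ in $\PP J_0$ for $a\ne 2$. For $a=2$
there are two, and they are conjugate under $\Aut J$. In all cases a basis
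$(x,y)$ of $L$ satisfies $\dim G\cdot(x,y)=3a$.
\end{lemm}

\begin{proof}
A $B$-stable line is spanned by the highest weight vector $x$ and another weight
vector $y$. As $J_0$ is irreducible, $e_\alpha y\ne 0$ for some simple root
$\alpha$, and $e_\alpha y$ must be a multiple of $x$. So $y$ has weight
$\lambda-\alpha$, and we may take $y=f_\alpha x$. Conversely
$\langle x,f_\alpha x\rangle$ is $B$-stable, and $f_\alpha x\ne 0$ exactly when
$\langle\lambda,\alpha^\vee\rangle>0$. This leaves one choice of $\alpha$ for
$a\ne 2$. For $a=2$ we get, in terms of elementary matrices, the lines
$\langle E_{13},E_{12}\rangle$ and $\langle E_{13},E_{23}\rangle$. They are
exchanged by transposition in the antidiagonal, which is an automorphism of $J$.

The vector $x\wedge y$ is a highest weight vector of weight $2\lambda-\alpha$.
The stabilizer $P$ of $L$ is therefore parabolic, and $\dim G/P$ is the number of
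positive roots minus the number of those orthogonal to $2\lambda-\alpha$:
$$\begin{array}{c|cccc}
a & 1 & 2 & 4 & 8\\ \hline
G & A_1 & A_2 & C_3 & F_4\\
2\lambda-\alpha & 6\om_1 & 3\om_1\text{ or }3\om_2 & \om_1+\om_3 & \om_3\\
\text{orthogonal roots} & \emptyset & A_1 & A_1 & A_2\times A_1\\
\dim G/P & 1 & 3-1=2 & 9-1=8 & 24-4=20
\end{array}$$
The dimension of $G\cdot(x,y)$ is $\dim G/P$ plus the dimension of the image of
$P$ in $GL(L)$.

For $a>1$ we have $\langle\lambda,\alpha^\vee\rangle=1$, so $L$ is the standard
module of the $SL_2$ attached to $\alpha$. The torus acts non-trivially on
$\wedge^2L$. Hence $P$ maps onto $GL(L)$, and the total is $(3a-4)+4$. For $a=1$,
both the torus and $e_\alpha$ act non-trivially on $L$. So $P=B$ has a
two-dimensional image, and the total is $1+2$.
\end{proof}

By Borel's fixed point theorem and this lemma, \emph{every non-empty closed
subset of $\Gr(2,J_0)$ which is stable under $\Aut J$ contains every $B$-stable
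line.} From now on $L=\langle x,f_\alpha x\rangle$ denotes one of these lines.

\begin{theo}\label{section}
We have $Y_a=\Gr(2,J_0)\cap\PP U_a$ as schemes. For $a>1$ this intersection is
not proper.
\end{theo}

\begin{proof}
The variety $Y_a$ is stable under $\Aut J$, so it contains $L$. By Lemmas
\ref{tangent} and \ref{count},
$$3a=\dim_LY_a\le\dim_L\Yt\le\dim T_L\Yt=3a .$$
So $\Yt$ is smooth of dimension $3a$ at $L$, and it coincides with $Y_a$ near
$L$. The support of the ideal sheaf of $Y_a$ in $\Yt$ is closed and stable under
$\Aut J$. It does not contain $L$, so it is empty.

The codimension of $U_a$ is $\dim\fg=3,8,21,52$, whereas that of $Y_a$ in the
Grassmannian is $3a=3,6,12,24$.
\end{proof}

\noindent\emph{Remark.} For $a=4$ and $a=8$, planes of the second kind do occur,
so Corollaries 3.13 and 3.14 of \cite{IM} have to be amended as in Proposition
\ref{linear}. Indeed, the two short simple roots of $C_3$ or $F_4$ define a
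subgroup of type $A_2$. Under this subgroup the highest weight vector generates a
three-dimensional module, which contains $L$. All the lines of the corresponding
plane are conjugate to $L$, so they belong to $Y_a$. For $a=4$, where
$J=\wedge^2\C^6$, this module is the exterior square of a Lagrangian subspace.

\subsection{$Y_a$ compactifies an affine space}
As in \cite[Proposition 3.23]{IM}, we use a one-parameter subgroup for which $L$
is attractive. Only the most elementary case of Bia\l ynicki-Birula's theorem
\cite{BB} is needed, and we include its proof.

Let $M\subset J_0$ be the sum of the weight spaces of weights other than
$\lambda$ and $\lambda-\alpha$, so that $J_0=L\oplus M$. The lines which do not
meet $\PP M$ form an affine chart $\Omega=\Hom(L,M)$ of the Grassmannian. It is
the complement of a hyperplane section.

\begin{theo}\label{affine}
The open subset $Y_a\cap\Omega$ is isomorphic to $\C^{3a}$.
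\end{theo}

\begin{proof}
Let $\gamma$ be the cocharacter which takes the value $1$ on $\alpha$ and $2$ on
the other simple roots, and let $m=\langle\lambda,\gamma\rangle$. The weights of
$\gamma$ are $m$ and $m-1$ on $L$, and at most $m-2$ on $M$. So all its weights
on $\Omega$ are negative. It therefore defines a positive grading on the
coordinate ring of $Y_a\cap\Omega$, whose irrelevant ideal $\fm$ is the ideal of
the point $L$.

By induction on the degree, this ring is generated by any homogeneous elements
lifting a basis of $\fm/\fm^2$. There are $3a$ of them, because $Y_a$ is smooth.
They are algebraically independent, because the ring has dimension $3a$.
\end{proof}

This completes the proof of the Main Theorem.

\subsection{Orbits and binary cubics}
For $a>1$, the list of orbits with which the argument of \cite{IM} starts can now
be obtained as a consequence.

By Lemma \ref{red} and continuity, every line $L'\in Y_a$ is stable under $q$. So
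it carries a binary cubic
$$c_{L'}:v\longmapsto v\wedge q(v)\in\wedge^2L' ,$$
the classical index form of the cubic algebra $\C I\oplus L'$. These cubics form
an invariant section $c$ of $S^3S^*\otimes\det S$ over $Y_a$. By Proposition
\ref{key}, the divisor it defines in $Z_a$ is $E$.

The space $W=S^3L^*\otimes\wedge^2L$ has four $GL(L)$-orbits: the cubics with
distinct roots, with a double root, with a triple root, and zero. They have
codimensions $i=0,1,2,4$. Since $\dim W=\dim GL(L)$, their stabilizers have
dimension $i$. Let $O_i\subset Y_a$ be the locus where $c$ is of type $i$.

\begin{prop}\label{orbits}
For $a>1$, each $O_i$ is a single orbit of $\Aut J$, of codimension $i$ in $Y_a$.
\end{prop}

\begin{proof}
The stabilizer $P$ maps onto $GL(L)$ and fixes $c_L$, so $c_L=0$. The derivative
$T_LY_a\to W$ of $c$ is not zero, since otherwise $E$ would be singular along
$p^{-1}(L)$. It is $P$-equivariant and $W$ is irreducible, so it is surjective.

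Trivialize $S$ over $\Omega$ by projecting along $M$. The four coefficients of
$c$ are then homogeneous functions, independent modulo $\fm^2$. We may take them
among the generators in the proof of Theorem \ref{affine}. This gives
$Y_a\cap\Omega\simeq\C^{3a-4}\times W$, with $c$ as the second projection. Hence
$O_i\cap\Omega$ is irreducible of dimension $3a-i$.

Now let $L'\in O_i$. By Lemma \ref{tangent} and Theorems \ref{smooth} and
\ref{section}, the orbit of a basis of $L'$ has dimension $3a$. The stabilizer of
$L'$ fixes $c_{L'}$, so its image in $GL(L')$ has dimension at most $i$. The
orbit of $L'$ therefore has dimension at least $3a-i$. Its closure contains $L$,
so it meets $\Omega$, necessarily in a dense open subset of $O_i\cap\Omega$. Any
two orbits in $O_i$ thus meet, and so they coincide.
\end{proof}

\end{document}
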